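\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}

\title[Solid tori and tightness near a foliation]{Solid tori are the only obstruction to tightness near a foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that all contact structures near a $C^0$-foliation (not by spheres) are universally tight if and only if its tangent plane field is not tangent to the boundary of a solid torus. This applies in particular to Reebless $C^1$-foliations. We also determine the optimal neighbourhood: the distance from the foliation to the overtwisted contact structures equals its distance to the boundaries of solid tori.
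\end{abstract}

\maketitle

\section{Introduction}

Reeb components and overtwisted discs play parallel roles in dimension three. Each makes its theory flexible, and it is the foliations and contact structures without them that carry topological information. The approximation theorem of Eliashberg and Thurston \cite{ETh} allows one to compare the two directly, and raises the question of which foliations have only tight contact structures nearby.

Taut foliations have this property \cite{ETh}. For Reebless foliations of class $C^2$, Colin \cite{Col} constructed universally tight approximations, Vogel \cite{Vog} showed that all nearby contact structures are universally tight if the torus leaves have attractive holonomy, and Bowden \cite{Bow1} removed the hypothesis on the holonomy. Bowden's proof uses a normal form near torus leaves that is not available below $C^2$. Many foliations of interest, however, only have a continuous tangent plane field. Such $C^0$-foliations can still be approximated by contact structures \cite{Bow2,KR}, and Colin's result extends to them \cite{Bow2}. But a continuous plane field can be tangent to tori that are not leaves, and Colin, Kazez and Roberts \cite{CKR} used such a \emph{phantom} torus to produce a Reebless $C^0$-foliation that is a limit of overtwisted contact structures. Bowden \cite[Section 1]{Bow2} expected his theorem to remain true for $C^1$-foliations, and the low regularity case is listed as open in Massoni's recent survey \cite[Section 3.2]{Mas2}. We show that Reeb components, genuine or phantom, are the only obstruction.

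\begin{thm}\label{main}
Let $\F$ be a $C^0$-foliation on a closed $3$-manifold $M$, other than a foliation by spheres. The following are equivalent:
\begin{enumerate}
\item No $C^1$-embedded solid torus in $M$ has its boundary tangent to $T\F$.
\item All contact structures in some $C^0$-neighbourhood of $T\F$ are universally tight.
\item All positive contact structures in some $C^0$-neighbourhood of $T\F$ are tight.
\end{enumerate}
If $\F$ is of class $C^1$, these conditions hold if and only if $\F$ is Reebless.
\end{thm}

In fact one can say exactly how large the neighbourhood is. Fix a Riemannian metric. For a plane field $\xi$ let $d(\xi,\F)\in[0,\pi]$ be the maximal angle between the positive normals of $\xi$ and $T\F$, and define $d(\Sigma,\F)$ in the same way for a cooriented surface $\Sigma$. Set
$$\rho(\F)=\inf d(\partial V,\F),$$
where the infimum is taken over all smooth solid tori $V\subset M$ and both coorientations of $\partial V$.

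\begin{thm}\label{radius}
Let $\F$ be as in Theorem \ref{main}. Every contact structure $\xi$ with $d(\xi,\F)<\rho(\F)$ is universally tight. For every $r>\rho(\F)$ there are overtwisted contact structures $\xi$ of both signs with $d(\xi,\F)<r$.
\end{thm}

Both results come from a statement that does not mention foliations. By an \emph{open set of planes} we mean an open subset $\U\subset T^*M\setminus 0$ that is invariant under positive scaling. We call it \emph{convex} if all its fibres are. A plane field \emph{lies in} $\U$ if its defining forms do, and a surface is \emph{tangent to} $\U$ if its conormals lie in $\U$ for one of its two coorientations.

\begin{thm}\label{convex}
Let $\U$ be a convex open set of planes on a closed $3$-manifold that contains both a positive and a negative contact structure. The following are equivalent:
\begin{enumerate}
\item No sphere and no compressible torus is tangent to $\U$.
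\item Every contact structure in $\U$ is universally tight.
\item Every positive contact structure in $\U$ is tight.
\end{enumerate}
\end{thm}

The proof, which is independent of the result of \cite{Bow1}, runs as follows. Given contact structures $\xi_\pm$ in $\U$ of opposite signs, we study curves that are positively transverse to both. If such a closed curve passes through every point, then there is a symplectic filling as in \cite{ETh}. In general there is none, and we build a filling over a compact part of the universal cover instead. The difficulty is to keep holomorphic discs from leaving this part. We show that they are confined, provided that every distant point lies on a transverse line that misses the overtwisted disc (Proposition \ref{criterion}). Such lines exist under condition (1): any region that traps transverse curves then contains an incompressible torus, so it offers two independent directions of escape in the universal cover. For the converse we cut a contact structure open along a compressible torus and insert a thin layer containing an overtwisted disc (Proposition \ref{insert}).

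Section \ref{further} contains an application to transverse flows, an explicit bound for $\rho$ on hyperbolic manifolds, and a comment on confoliations.

\subsection*{Conventions} Manifolds are oriented, plane fields are cooriented, and $M$ is closed and connected. Contact structures are smooth and may be of either sign. Unless stated otherwise, surfaces are smoothly embedded, closed and connected.

\section{Foliations, contact structures and holomorphic discs}

A \emph{$C^0$-foliation} is a topological foliation whose leaves are $C^1$-immersed and tangent to a continuous plane field $T\F$. It is of class $C^1$ if it has a foliated atlas of class $C^1$. In that case every connected $C^1$-surface tangent to $T\F$ lies in a leaf, since the transverse coordinates are locally constant on it. We use the following two results.

\begin{thm}[Novikov \cite{Nov}, Solodov \cite{Sol}]\label{novikov}
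Let $\F$ be a Reebless $C^0$-foliation on $M$, other than a foliation by spheres. Then its leaves are $\pi_1$-injective, no closed transversal is null-homotopic, and $\pi_2(M)=0$.
\end{thm}

In particular $M$ is then irreducible, by the Poincar\'e conjecture.

\begin{thm}[Bowden \cite{Bow2}, Kazez--Roberts \cite{KR}]\label{approx}
If $\F$ is a $C^0$-foliation on $M$, other than a foliation by spheres, then $T\F$ is a $C^0$-limit of positive contact structures and also of negative ones.
\end{thm}

\subsection{Surfaces in contact manifolds}
Let $b_s$ be a family of $1$-forms and $u_s$ a family of functions on an oriented surface $\Sigma$. Then $u_s\,ds+b_s$ is a positive contact form on $\Sigma\times\R$ precisely when
\begin{equation}\label{contact}
u_s\,db_s+b_s\wedge du_s+\dot b_s\wedge b_s>0 .
\end{equation}
Here $d$ is the differential on $\Sigma$ and the dot denotes $\partial/\partial s$. The form $b_s$ defines the characteristic foliation on $\Sigma\times\{s\}$, and a singularity is \emph{positive} if $db_s>0$ there.

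Two standard facts about a tight contact structure will be needed. Its Euler class vanishes on embedded spheres \cite{Eli2}. Also, a closed leaf of a characteristic foliation bounds neither a disc in the surface nor a compressing disc, since it would be a Legendrian unknot with $tb=0$. We also need the following case of Giroux's construction of dividing sets (\cite{Gir}, see also \cite[Section 4.8]{Gei}).

\begin{lem}[Giroux]\label{giroux}
After a $C^\infty$-small perturbation, the characteristic foliation $\ker\beta$ of a surface in a positive contact manifold is Morse--Smale. Suppose that all its singularities are positive. Then it has attracting closed leaves, and there is a function $u$ with
$$u\,d\beta+\beta\wedge du>0$$
such that $\{u\le 0\}$ is a disjoint union of thin annuli, one around each attracting closed leaf. Each annulus may be taken to be fibred by arcs transverse to the foliation.
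\end{lem}

\subsection{Filling by discs}
We take overtwisted discs $D$ in the usual normal form: the characteristic foliation has a single singular point $e$, near which it is radial, and $\partial D$ is its only closed leaf. We need the theorem of Gromov \cite{Gro} and Eliashberg \cite{Eli1} on the tightness of fillable contact structures in the following form.

\begin{thm}[Gromov, Eliashberg]\label{discs}
Let $(W,\Omega)$ be a symplectic $4$-manifold with boundary, not necessarily compact, and let $J_0$ be a tame almost complex structure for which $\partial W$ is strictly pseudoconvex. Let $D\subset\partial W$ be an overtwisted disc for the complex tangencies and let $Q\subset W$ be compact. Then there are tame almost complex structures $J$, arbitrarily $C^0$-close to $J_0$ outside any given neighbourhood of $D$, that admit a $J$-holomorphic disc $w$ with boundary on $D$ such that
$$\int w^*\Omega\le\int_D|\Omega|\qquad\text{and}\qquad \operatorname{im}(w)\not\subset Q .$$
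\end{thm}

This is what the usual proof shows (\cite{Eli1}, see \cite{Nie} for a detailed account). We recall it in order to indicate the one place where compactness enters. One chooses $J$ to be standard near $e$ and generic elsewhere, keeping $\partial W$ pseudoconvex. The Bishop discs near $e$ then form an end of a connected $1$-dimensional moduli space $\mathcal M$, and no other discs of $\mathcal M$ come near $e$. By the maximum principle, non-constant discs meet $\partial W$ only along their boundaries, which are transverse to the characteristic foliation. So the boundaries of the discs in $\mathcal M$ are embedded, wind once around $e$ and stay away from $\partial D$, and there is no bubbling at the boundary. Each disc is homotopic relative to its boundary to a subdisc of $D$, which gives the area bound. Sphere bubbling has codimension at least two, so it does not occur. If all the discs lay in $Q$, then by Gromov compactness $\mathcal M\cup\{e\}$ would be a compact $1$-manifold with one boundary point, which is absurd.

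\section{Trapping regions and compressible tori}

Let $N$ be a connected $3$-manifold without boundary. Let $\xi_+=\ker\alpha_+$ be a positive and $\xi_-=\ker\alpha_-$ a negative contact structure on $N$, and assume that they are nowhere opposite. This is a \emph{positive contact pair} in the sense of Colin and Firmo \cite{CF}. The set
$$C=\{v\in TN:\ \alpha_+(v)>0,\ \alpha_-(v)>0\}$$
is open and its fibres are non-empty convex cones. We call a curve \emph{positive} if its velocity lies in $C$. By convexity the corners of a piecewise smooth positive curve can be rounded, and the rounded curve can be made to pass through the corner point. A positive curve is \emph{complete} if it is closed or is a proper immersion of $\R$.

Fix a metric on $N$ with volume form $\mu$. The following is a local form of a well-known construction (cf.\ \cite{Sul}).

\begin{lem}\label{tubes}
Let $K,L\subset N$ be compact and let $U\subset N$ be open. Suppose that each point of $K$ lies on a complete positive curve contained in $U$. Then there is a vector field $Z$ with values in $C\cup 0$ that is supported in $U$, non-zero on $K$ and divergence free near $L$.
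\end{lem}

\begin{proof}
Each $p\in K$ lies either on a closed positive curve in $U$, or in the interior of a compact positive arc in $U$ with endpoints outside $L$. Thicken this curve to an orientation preserving immersion of $S^1\times D^2$ or $[0,1]\times D^2$ into $U$ whose longitudes are positive. Pull back a bump $2$-form from $D^2$, cut it off near the ends if there are any, and push it forward to $N$. The result is closed near $L$ and has the form $\iota_{Z_p}\mu$, where $Z_p$ takes values in $C\cup0$ and $Z_p(p)\ne0$. Let $Z$ be a suitable finite sum of the $Z_p$.
\end{proof}

The next proposition is the key to the proof. Note that it does not assume bounded geometry.

\begin{prop}\label{criterion}
Let $D\subset N$ be an embedded disc. Suppose that every point of $N$ lies on a complete positive curve, and that for all points outside some compact set this curve can be chosen disjoint from $D$. Then $D$ is not an overtwisted disc for $\xi_+$.
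\end{prop}

\begin{proof}
Suppose that it is. Choose a compact domain $Q_0$ whose interior contains $D$ and the exceptional compact set, and a compact neighbourhood $S$ of $\partial Q_0$ that is disjoint from both. (If $N$ is closed, take $Q_0=N$ and $S=\emptyset$.) Let $N'$ be a relatively compact open neighbourhood of $Q_0\cup S$. Lemma \ref{tubes} gives vector fields $Z_0,Z_1$ with values in $C\cup0$, divergence free on $N'$, such that $Z_0\neq0$ on the closure of $N'$, while $Z_1\ne0$ on $S$ and $Z_1=0$ near $D$. For $\kappa\in(0,1]$ put
$$Z=\kappa Z_0+Z_1,\qquad\omega=\iota_Z\mu .$$

We thicken $N'$ as in \cite{ETh}, but only slightly. On $W=N'\times[-\delta,\delta]$, with second coordinate $t$, set
$$\alpha_t=\frac{\delta+t}{2\delta}\,\alpha_++\frac{\delta-t}{2\delta}\,\alpha_-,\qquad
\Omega=\omega+d\Big(\int_0^t\alpha_s\,ds\Big).$$
Then $\Omega$ is closed and differs from $\Omega_0=\omega+dt\wedge\alpha_t$ by $O(\delta)$. Since $\alpha_t(Z)>0$, we have a splitting
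$$TW=\langle\partial_t,Z\rangle\oplus\ker\alpha_t$$
into $\Omega_0$-orthogonal symplectic planes. Define $J_0$ by $J_0\partial_t=Z$, and on $\ker\alpha_t$ as the rotation through a right angle in the sense given by $\omega$. Then $\Omega_0$ tames $J_0$. If $\delta$ is small enough in terms of $\kappa$, then $\Omega$ is symplectic and tames $J_0$ as well. The complex tangencies to $N'\times\{\pm\delta\}$ are $\xi_\pm$, and $\pm d\alpha_\pm$ is positive on them, so $\partial W$ is strictly pseudoconvex.

Below, $c_1,c_2,c_3$ and $r_0$ are positive constants that depend on neither $\kappa$ nor $\delta$. As $Z_1$ vanishes near $D$, Theorem \ref{discs} gives a $J$-holomorphic disc $w$ with boundary on $D\times\{\delta\}$ that leaves $Q_0\times[-\delta,\delta]$ and satisfies
\begin{equation}\label{upper}
\int w^*\Omega\le c_1(\kappa+\delta).
\end{equation}
If $N$ is closed this is already impossible. Otherwise $w$ passes over a point $p\in\partial Q_0$, and we bound its area from below by the usual monotonicity argument.

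Over $S$ the tensors $\Omega_0$ and $J_0$ depend continuously on the parameters in the compact set
$$(x,t/\delta,\kappa)\in S\times[-1,1]\times[0,1].$$
The value $\kappa=0$ is allowed here because $Z_1\neq0$ on $S$. Taking $\delta$ small and $J$ close to $J_0$, we may therefore assume that over $S$ the tensors $\Omega$ and $J$ are bounded, and $\Omega(v,Jv)/|v|^2$ is bounded below, by positive constants independent of $\kappa$ and $\delta$.

Choose $r_0$ so that each point of $\partial Q_0$ is the centre of a coordinate ball $B_{r_0}\subset S$ on which the Euclidean metric is uniformly comparable to the given one. Consider the ball centred at $p$. For $r\le r_0$ let $w_r$ be the part of $w$ that lies over $B_r$, let $a(r)>0$ be its Euclidean area and let $\ell(r)$ be the length of its boundary. For almost every $r$ this boundary is a union of loops in the convex set $B_r\times[-\delta,\delta]$, on which $\Omega$ is exact. Coning off these loops gives a chain of area at most $\ell(r)^2$. By Stokes' theorem and the coarea formula,
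$$a(r)\le c_2\int w_r^*\Omega\le c_3\,\ell(r)^2\le c_3\,a'(r)^2 .$$
As $a$ is non-decreasing, it follows that $a(r_0)\ge r_0^2/(4c_3)$, so that $\int w^*\Omega\ge r_0^2/(4c_2c_3)$. This contradicts \eqref{upper} if we choose first $\kappa$ and then $\delta$ sufficiently small.
\end{proof}

\subsection{Escaping to infinity}
In this subsection $\U$ is a convex open set of planes on $M$ that contains $\xi_+$ and $\xi_-$. Convexity implies that these are nowhere opposite. We assume that \emph{no sphere and no compressible torus is tangent to $\U$}.

We borrow some notation from causality theory. For $A\subset M$ let $I^+(A)$ be the set of endpoints of positive paths that start in $A$, and define $I^-(A)$ by reversing the direction. These sets are open, and their closures contain $A$. A \emph{trapping set} is a non-empty closed set $V$ with $I^+(V)\subset V$.

The next lemma is a version of the classical fact that the boundary leaves of a Novikov component are tori. For general results on smoothing trapping sets see Bernard and Suhr \cite{BS}.

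\begin{lem}\label{torus}
If $V\ne M$ is a trapping set, then $I^+(V)$ contains a $\pi_1$-injective torus.
\end{lem}

\begin{proof}
A covector at $x$ that is non-negative on $C_x$ is a non-negative combination of $\alpha_+$ and $\alpha_-$, so it lies in $\U\cup0$. The unit covectors outside $\U$ form a compact set. Hence there are finitely many vector fields $X_1,\dots,X_n$ with values in $C$ such that
\begin{equation}\label{dual}
\nu(X_i)\ge0\ \text{ for all }i\quad\Longrightarrow\quad\nu\in\U\cup0 .
\end{equation}
Since $\U$ does not contain opposite covectors, the $X_i$ span every tangent space. Let $\phi_i^t$ be the flow of $X_i$, and for $s\in\R^n$ put $\Phi_s=\phi_1^{-s_1}\circ\dots\circ\phi_n^{-s_n}$. Define
$$f(x)=\int\mathbf 1_V(\Phi_s(x))\,k(s)\,ds,$$
where $k\ge0$ is a smooth function of integral $1$ supported in $(0,\epsilon)^n$. For small $\epsilon$ the following hold.
\begin{itemize}
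\item The function $f$ is smooth, because $s\mapsto\Phi_s(x)$ is a submersion.
\item It vanishes outside $I^+(V)$ and equals $1$ at any given point of the open set $I^+(V)\subset V$. In particular it takes both values $0$ and $1$.
\item Each $\Phi_s$ maps the orbits of the $X_i$ to positive curves, along which $\mathbf 1_V$ is non-decreasing. So $df(X_i)\ge0$, and $df\in\U\cup0$ by \eqref{dual}.
\end{itemize}
Let $c\in(0,1)$ be a regular value and put $V'=\{f\ge c\}\subset I^+(V)$. The boundary of $V'$ is non-empty and its components are tangent to $\U$. The nowhere vanishing vector field $\sum X_i$ points strictly inwards along it, so $\chi(\partial V')=2\chi(V')=0$. No component is a sphere, so all of them are tori. They are incompressible by assumption, and thus $\pi_1$-injective by the Loop Theorem.
\end{proof}

\begin{lem}\label{loops}
Suppose that some point of $M$ lies on no closed positive curve. Then for each $p\in M$ there is a point $q\in I^+(p)$ and there are positive loops $a,b$ based at $q$ that have infinite order in $\pi_1(M,q)$ and satisfy $\langle a\rangle\cap\langle b\rangle=1$.
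\end{lem}

\begin{proof}
For every $x$ the closure of $I^+(x)$ is a trapping set, because the sets $I^-(y)$ are open. By compactness and Zorn's lemma, the closure of $I^+(p)$ contains a minimal trapping set $V$. Put $O=I^+(V)$. If $y\in O$, then the open set $I^-(y)$ meets $V$. It therefore meets $I^+(p)$, and by minimality it meets $I^+(x)$ for every $x\in V$. Thus $O\subset I^+(p)$, and any point of $O$ can be joined to any other, or to itself, by a positive path in $O$. If $V$ were all of $M$ then so would $O$ be, contrary to our hypothesis. Hence $O$ contains a $\pi_1$-injective torus by Lemma \ref{torus}.

Fix $q\in O$. Let $P\subset\pi_1(M,q)$ be the semigroup of classes of positive loops, let $G$ be the group that it generates, and let $M_G\to M$ be the corresponding based cover. For $y\in O$, lift a positive path from $q$ to $y$ to $M_G$, starting at the base point. The endpoint does not depend on the path, since following it by a fixed positive path from $y$ back to $q$ always gives an element of $G$. As positivity is an open condition, we obtain a continuous section of $M_G$ over $O$. So $G$ contains the image of $\pi_1(O,q)$, and hence a copy of $\Z^2$.

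Choose finitely many elements of $P$ that generate a group $G'$ containing this $\Z^2$, and let $P'$ be the semigroup that they generate. A non-empty semigroup of torsion elements is a group, so $P'$ contains an element $z$ of infinite order. Suppose that the lemma fails. Then every element of $P'$ of infinite order has a non-trivial power in $\langle z\rangle$.

We claim that each generator $g$ normalises a non-trivial subgroup of $\langle z\rangle$. This is clear if $g$ has infinite order. If $g$ has finite order $m$, then $gzg^{-1}\in P'$, so $gz^kg^{-1}=z^l$ for some $k,l\neq0$. Iterating gives $k^m=l^m$, so $l=\pm k$, which proves the claim. Thus some non-trivial subgroup $H\subset\langle z\rangle$ is normal in $G'$. The image of $P'$ in $G'/H$ consists of torsion elements, so it is a group, and hence it is all of $G'/H$. But $H$ is cyclic, so the image of $\Z^2$ in $G'/H$ contains an element of infinite order. This is a contradiction.
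\end{proof}

\begin{prop}\label{tight}
The contact structure $\xi_+$ is universally tight.
\end{prop}

\begin{proof}
Suppose first that every point lies on a closed positive curve. This case is known (cf.\ \cite{ETh,CF,Mas1}). The hypothesis passes to finite covers, which are therefore tight by Proposition \ref{criterion}. Since $\pi_1(M)$ is residually finite, by \cite{Hem} and geometrisation, an overtwisted disc in the universal cover $\widetilde M$ would embed in a finite cover. So $\xi_+$ is universally tight.

Otherwise Lemma \ref{loops} applies. Let $K\subset\widetilde M$ be compact, and consider $q,a,b$ as in that lemma. Each lift of $q$ is the initial point of two positive rays, obtained by lifting $aaa\cdots$ and $bbb\cdots$. These rays are proper because $a$ and $b$ have infinite order. Call a lift of $q$ \emph{bad} if both rays meet $K$.

We claim that there are only finitely many bad lifts. Identify the lifts of $q$ with $\pi_1(M,q)$, and let $E$ be the finite set of those at which a lift of $a$ or $b$ that meets $K$ begins. If $g$ is bad, then $(ga^i,gb^j)\in E\times E$ for some $i,j\geq 0$. If a second bad lift $g'$ gives the same pair, with exponents $i',j'$, then
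$$g^{-1}g'=a^{i-i'}=b^{j-j'}\in\langle a\rangle\cap\langle b\rangle,$$
so $g=g'$. Hence there are at most $|E|^2$ bad lifts.

By compactness of $M$ there are finitely many points $q_1,\dots,q_m$ as in Lemma \ref{loops} and a number $R$ such that each point of $M$ is joined to some $q_i$ by a positive path of length at most $R$. Let $K'$ be the closed $R$-neighbourhood of the union of $K$ and the bad lifts of the $q_i$. This set is compact, and every point outside it is the initial point of a proper positive ray that misses $K$.

Replacing $\alpha_\pm$ by $-\alpha_\pm$ and $\U$ by $-\U$ preserves all our hypotheses, so the same is true of backward rays. Thus every point outside some compact set lies on a complete positive curve disjoint from $K$. Taking $K=\emptyset$ shows that every point of $\widetilde M$ lies on a complete positive curve. By Proposition \ref{criterion}, no disc in $\widetilde M$ is overtwisted.
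\end{proof}

\subsection{Inserting a layer along a torus}
We now turn to the converse. Here $\U$ need not be convex.

\begin{prop}\label{insert}
Let $\xi=\ker\alpha$ be a positive contact structure on $M$ and let $T$ be a compressible torus with conormal $\nu$. Let $\U$ be an open set of planes that contains $\xi$ and, along $T$, all convex combinations of $\alpha$ and $\nu$. Then $\U$ contains an overtwisted positive contact structure.
\end{prop}

\begin{proof}
We may assume that $\xi$ is tight and, after a perturbation, that the characteristic foliation of $T$ is Morse--Smale. As $\alpha$ and $\nu$ are nowhere opposite, there is a tubular neighbourhood $T\times(-1,1)$ such that, after rescaling by positive functions, $\nu=dz$ along $T$ and $\alpha=dz+\beta_z$. We shall cut along $T$ and insert a layer $T\times[0,3]$.

\smallskip
\emph{Step 1: Removing the singularities.} By \eqref{contact} all singularities of $\beta_0$ are positive. Let $u$ and the annuli $A_1,\dots,A_n$ be given by Lemma \ref{giroux}. By tightness the annuli are essential, and hence parallel. So there are positively oriented coordinates $(x,y)\in\R/2\pi\Z\times\R/2\pi n\Z$ on $T$ in which
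$$A_j=\{(2j-1)\pi\le y\le2j\pi\}$$
and $\beta_0(\partial_y)$ has a constant sign $e_j=\pm1$ on $A_j$. Since $u$ vanishes transversely, $u=h\sin y$ for a smooth function $h>0$. The set of $1$-forms
$$\mathcal B=\{b:\ u\,db+b\wedge du>0,\ \text{ and } e_j\,b(\partial_y)>0\text{ on }A_j\text{ for all }j\}$$
is convex and $C^1$-open, and it contains $\beta_z$ for small $|z|$. A form in $\mathcal B$ can only vanish where $u>0$.

Choose a function $g(y)$ that has sign $e_j$ on $[(2j-\frac32)\pi,2j\pi]$ for each $j$, and put
$$\beta'=h\,(\cos y\,dx+g(y)\,dy).$$
Then $u\,d\beta'+\beta'\wedge du=h^2\,dx\wedge dy$, so $\beta'\in\mathcal B$. Moreover $g\ne0$ wherever $\cos y\le0$. Hence
$$\beta'=R\,(\cos\theta\,dx+\sin\theta\,dy)$$
for smooth functions $R>0$ and $\theta\colon T\to(-\pi,\pi)$.

\smallskip
\emph{Step 2: The movie.} Choose a constant $\theta_*\in[-3\pi,-\pi]$ such that the leaves of the form $\cos\theta_*\,dx+\sin\theta_*\,dy$ are closed and isotopic to the boundary of a compressing disc. There is a smooth family $b_s$, $s\in(-1,4)$, with the following properties.
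\begin{itemize}
\item $b_s=\beta_s$ near $(-1,0]$ and $b_s=\beta_{s-3}$ near $[3,4)$.
\item $b_s\in\mathcal B$ for $s\in[0,1]\cup[2,3]$, and $b_1=b_2=\beta'$.
\item $b_s=R\,(\cos\theta_s\,dx+\sin\theta_s\,dy)$ for $s\in[1,2]$, where $\theta_1=\theta$, $\theta_{3/2}=\theta_*$, $\theta_2=\theta-4\pi$, and $\dot\theta_s<0$ for $1<s<2$.
\end{itemize}
For each $s$ there is a function $u_s$ that satisfies \eqref{contact} and is positive at the zeros of $b_s$. Near $(-1,0]$ and $[3,4)$ we can take $u_s=1$. If $b_s\in\mathcal B$ we can take a large multiple of $u$. If $1<s<2$ we can take a small positive constant, because then $\dot b_s\wedge b_s=-R^2\dot\theta_s\,dx\wedge dy>0$. These conditions are open in $s$ and convex in $u_s$. By a partition of unity in $s$ we obtain a contact form $u_s\,ds+b_s$, with $u_s$ positive at the zeros of $b_s$, with $u_s=1$ for $s\notin(0,3)$, and with $u_s>0$ for $s$ near $3/2$.

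\smallskip
\emph{Step 3: Transversality to the intervals.} Choose a constant vector field $Y$ on $T$ whose flow $\tau_t$ satisfies $\tau_1=\mathrm{id}$, and a small closed interval $I$ around $3/2$, such that $b_s(Y)>0$ and $u_s>0$ for $s\in I$. Since $u_s>0$ at the zeros of $b_s$, there is a smooth family of vector fields $Z_s$ on $T$ with
\begin{equation}\label{horizontal}
u_s+b_s(Z_s)>0,
\end{equation}
and we may take $Z_s=0$ for $s\in I$ and for $s\notin(0,3)$. Let $\phi_s$ be the isotopy generated by $Z_s$, with $\phi_0=\mathrm{id}$.

We can arrange that $\phi_3=\mathrm{id}$ by adding a fast periodic flow, a device also used in \cite[Section 3]{Bow1}. Indeed, it suffices to change $Z_s$ on $I$ so that its flow across $I$ becomes a prescribed diffeomorphism $\psi$ isotopic to the identity. Let $\psi_t$, $t\in[0,1]$, be an isotopy from $\mathrm{id}$ to $\psi$, generated by $Y_t'$. For an integer $k$, the isotopy $\tau_{kt}\circ\psi_t$ also ends at $\psi$, and it is generated by $kY+(\tau_{kt})_*Y'_t$. If $k$ is large, then every $b_s$ with $s\in I$ is positive on these vector fields. Running this isotopy monotonically within the interior of $I$ therefore preserves \eqref{horizontal}.

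Now pull back the contact form by $(p,s)\mapsto(\phi_s(p),s)$. The coefficient of $ds$ becomes positive by \eqref{horizontal}, and dividing by it gives a contact form $ds+c_s$. Here $c_s=\beta_s$ for $s\le0$ and $c_s=\beta_{s-3}$ for $s\ge3$, and the closed leaves of $c_{3/2}$ lie in the compressing class.

\smallskip
\emph{Step 4: Squeezing the layer.} Given $\epsilon>0$ and $\Lambda>1$, choose a diffeomorphism $\lambda\colon[-\epsilon,\epsilon]\to[-\epsilon,3+\epsilon]$ with $\lambda'\ge1$, such that $\lambda'=1$ near the endpoints and $\lambda'\ge\Lambda$ on $\lambda^{-1}([0,3])$. On $T\times[-\epsilon,\epsilon]$ replace $\alpha$ by
$$\lambda'(z)\,dz+c_{\lambda(z)} .$$
This gives a positive contact structure on $M$. It is overtwisted, because the torus $\{\lambda(z)=3/2\}$ carries a closed leaf that bounds a compressing disc. Where $\lambda(z)\in[0,3]$, the new planes are close to $\ker dz$ if $\Lambda$ is large. Elsewhere the new form equals $(\lambda'-1)\,dz+(dz+\beta_{z'})$ for some $|z'|\le\epsilon$. So for small $\epsilon$ and large $\Lambda$, all the new planes are as close as we like to those defined along $T$ by convex combinations of $\alpha$ and $\nu$. Hence they lie in $\U$.
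\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{convex}]
Assume (1). Any positive contact structure in $\U$ can be paired with a negative one in $\U$, so it is universally tight by Proposition \ref{tight}. Reversing the orientation of $M$ gives the same for negative contact structures. Thus (1) implies (2), which clearly implies (3).

Assume (3) and let $\xi$ be a positive contact structure in $\U$. A sphere tangent to $\U$ would be nowhere opposite to $\xi$. The Euler class of $\xi$ would then take the value $2$ on it, contradicting tightness. A compressible torus tangent to $\U$ is ruled out by Proposition \ref{insert}.
\end{proof}

In the presence of a foliation, condition (1) reduces to a condition on solid tori.

\begin{lem}\label{solid}
Let $\F$ be a Reebless $C^0$-foliation, other than a foliation by spheres, and let $X$ be a smooth vector field transverse to $\F$. If a sphere or compressible torus $\Sigma$ is transverse to $X$, then $\Sigma$ bounds a solid torus.
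\end{lem}

\begin{proof}
By Theorem \ref{novikov} the manifold $M$ is irreducible. A sphere would bound a ball, which is impossible by the Poincar\'e--Hopf theorem since $X$ has no zeros. A compressible torus either bounds a solid torus or lies in the interior of a ball. In the second case it bounds a compact region in the ball, which is forward or backward invariant under $X$ and so contains a recurrent orbit. Closing up this orbit gives a null-homotopic closed transversal, contradicting Theorem \ref{novikov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}]
Write $\rho=\rho(\F)$ and let $n$ be the positive unit normal of $\F$. We first note that $\rho\le\pi/2$. By closing up a recurrent orbit of a smooth approximation of $n$, we find an embedded closed curve whose tangent is as close to $n$ as we like. The normals of a thin tube around this curve are nearly perpendicular to $n$.

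Suppose that $\rho>0$, and let $\U$ be the set of planes at angle less than $\rho$ from $T\F$. It is convex because $\rho\le\pi/2$, and it contains contact structures of both signs by Theorem \ref{approx}. The foliation is Reebless, since smoothing the boundary of a Reeb component would give $\rho=0$. A sphere or compressible torus tangent to $\U$ is transverse to $n$, and hence to a smooth approximation of $n$. By Lemma \ref{solid} it bounds a solid torus, contrary to the definition of $\rho$. Theorem \ref{convex} now gives the first assertion.

For the second we may assume that $\rho<r\le\pi$. Choose a solid torus $V$ and $\epsilon>0$ with $d(\partial V,\F)+2\epsilon<r$, and a positive contact structure $\xi$ with $d(\xi,\F)<\epsilon$. The angle between $\xi$ and $\partial V$ is less than $r-\epsilon$. So every convex combination of their conormals makes an angle less than $r-\epsilon$ with $\xi$, and less than $r$ with $T\F$. Apply Proposition \ref{insert} to the set of planes at angle less than $r$ from $T\F$. For negative contact structures, reverse the orientation of $M$.
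\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{radius}, both (2) and (3) are equivalent to $\rho(\F)>0$. If (1) fails, then smoothing the solid torus shows that $\rho(\F)=0$.

Conversely, suppose that $V_k$ are solid tori with $d(\partial V_k,\F)\to0$. Fix a smooth vector field $X$ transverse to $\F$. For large $k$ it points everywhere into or everywhere out of $V_k$ along $\partial V_k$, so each orbit meets $\partial V_k$ at most once. Pass to a subsequence for which $\partial V_k$ converges to a compact set $T$ in the Hausdorff metric. In a small flow box around a point of $T$, the surface $\partial V_k$ is then the graph of a single function $f_k$ over a fixed disc, for all large $k$. The $f_k$ have bounded derivatives and converge uniformly. Since $T\F$ is continuous and $d(\partial V_k,\F)\to0$, their derivatives converge uniformly too. Hence $T$ is a closed $C^1$-surface tangent to $T\F$, and for large $k$ it is isotopic to $\partial V_k$ along the orbits of $X$. So $T$ bounds a solid torus and (1) fails.

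Finally, (1) always implies that $\F$ is Reebless. If $\F$ is Reebless and of class $C^1$, then a torus tangent to $T\F$ is a leaf. It is $\pi_1$-injective by Theorem \ref{novikov}, so (1) holds.
\end{proof}

\section{Transverse flows and confoliations}\label{further}

If a volume preserving vector field is transverse to a foliation (not by spheres), then all contact structures transverse to it are universally tight \cite{ETh,KR}. Theorem \ref{convex} identifies all the transverse vector fields with this property.

\begin{cor}
Let $X$ be a smooth vector field transverse to a $C^0$-foliation $\F$ on $M$, other than a foliation by spheres. Then all contact structures transverse to $X$ are universally tight if and only if $X$ is not transverse to the boundary of any solid torus.
\end{cor}

\begin{proof}
The set $\U=\{\nu:\nu(X)>0\}$ is convex, and it contains contact structures of both signs by Theorem \ref{approx}. If $X$ is transverse to the boundary of a solid torus, then $\U$ contains an overtwisted contact structure by Theorem \ref{convex}. If not, then $\F$ is Reebless, and condition (1) of that theorem holds by Lemma \ref{solid}.
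\end{proof}

Since $\rho$ is defined without reference to contact structures, it can be estimated by elementary means.

\begin{ex}
Let $M$ be hyperbolic and let $\F$ be a smooth foliation whose unit normal satisfies $|\operatorname{div}n|\le H<2$. This is a bound on the mean curvature of the leaves. A solid torus $V\subset M$ lifts to $\mathbb H^3$ or to a cyclic quotient of $\mathbb H^3$. There the distance $r$ to a geodesic line, respectively to the closed geodesic, satisfies $\Delta r=\coth r+\tanh r\ge2$. Hence $\operatorname{Area}(\partial V)\ge2\operatorname{Vol}(V)$. If $d(\partial V,\F)=\vartheta<\pi/2$, then the divergence theorem gives
$$\cos\vartheta\cdot\operatorname{Area}(\partial V)\le H\operatorname{Vol}(V),$$
so $\cos\vartheta\le H/2$. By Theorem \ref{radius}, every contact structure at angle less than $\arccos(H/2)$ from $T\F$ is universally tight.
\end{ex}

In the terminology of \cite[Section 4]{Bow1}, Theorem \ref{main} determines which $C^0$-foliations are \emph{perturbation tight}, and shows that for them this notion agrees with its universal version. Our argument needs contact structures of both signs, so it does not apply to confoliations that are not foliations. In particular, it leaves open the question raised there of whether every universally tight confoliation is perturbation tight.

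\begin{thebibliography}{Bow2}

\bibitem[BS]{BS} P. Bernard and S. Suhr, \emph{Lyapounov functions of closed cone fields: from Conley theory to time functions}, Comm. Math. Phys. \textbf{359} (2018), 467--498.

\bibitem[Bow1]{Bow1} J. Bowden, \emph{Contact perturbations of Reebless foliations are universally tight}, J. Differential Geom. \textbf{104} (2016), 219--237.

\bibitem[Bow2]{Bow2} J. Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. \textbf{26} (2016), 1255--1296.

\bibitem[Col]{Col} V. Colin, \emph{Structures de contact tendues sur les vari\'et\'es toro\"{\i}dales et approximation de feuilletages sans composante de Reeb}, Topology \textbf{41} (2002), 1017--1029.

\bibitem[CF]{CF} V. Colin and S. Firmo, \emph{Paires de structures de contact sur les vari\'et\'es de dimension trois}, Algebr. Geom. Topol. \textbf{11} (2011), 2627--2653.

\bibitem[CKR]{CKR} V. Colin, W. Kazez and R. Roberts, \emph{Taut foliations}, Comm. Anal. Geom. \textbf{27} (2019), 357--375.

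\bibitem[Eli1]{Eli1} Y. Eliashberg, \emph{Filling by holomorphic discs and its applications}, in: Geometry of low-dimensional manifolds 2, London Math. Soc. Lecture Note Ser. 151, Cambridge Univ. Press, 1990, 45--67.

\bibitem[Eli2]{Eli2} Y. Eliashberg, \emph{Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier \textbf{42} (1992), 165--192.

\bibitem[ETh]{ETh} Y. Eliashberg and W. Thurston, \emph{Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem[Gei]{Gei} H. Geiges, \emph{An introduction to contact topology}, Cambridge Univ. Press, 2008.

\bibitem[Gir]{Gir} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem[Gro]{Gro} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[Hem]{Hem} J. Hempel, \emph{Residual finiteness for 3-manifolds}, in: Combinatorial group theory and topology, Ann. of Math. Stud. 111, Princeton Univ. Press, 1987, 379--396.

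\bibitem[KR]{KR} W. Kazez and R. Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. \textbf{21} (2017), 3601--3657.

\bibitem[Mas1]{Mas1} T. Massoni, \emph{Taut foliations and contact pairs in dimension three}, arXiv:2405.15635.

\bibitem[Mas2]{Mas2} T. Massoni, \emph{Taut foliations through a contact lens}, arXiv:2608.29989.

\bibitem[Nie]{Nie} K. Niederkr\"uger, \emph{The plastikstufe -- a generalization of the overtwisted disk to higher dimensions}, Algebr. Geom. Topol. \textbf{6} (2006), 2473--2508.

\bibitem[Nov]{Nov} S. P. Novikov, \emph{Topology of foliations}, Trans. Moscow Math. Soc. \textbf{14} (1965), 268--304.

\bibitem[Sol]{Sol} V. V. Solodov, \emph{Components of topological foliations}, Mat. Sb. \textbf{119} (1982), 340--354.

\bibitem[Sul]{Sul} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

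\bibitem[Vog]{Vog} T. Vogel, \emph{On the uniqueness of the contact structure approximating a foliation}, Geom. Topol. \textbf{20} (2016), 2439--2573.

\end{thebibliography}

\end{document}
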